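\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=3.3cm,right=3.3cm,bottom=2.3cm,top=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dv}{div}

\title[Affine intersections of a quadric and a cubic]{Very general affine intersections of a quadric and a cubic are not stably log ruled}
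\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a very general affine intersection of a quadric and a cubic is not stably log ruled, in any dimension at least two. More precisely, all its stable log unirulings have even degree. The same holds for every very general affine complete intersection, except possibly cubic hypersurfaces and intersections of quadrics. These varieties therefore satisfy Zariski cancellation. The proof passes the class of the diagonal down a chain of fixed divisors of a cyclic group, ending at an elliptic curve.
\end{abstract}
\maketitle

\section{Introduction}

An affine variety $U$ of dimension $n$ is \emph{log ruled} if it has an open subset of the form $Y\times\AA^1$. We call it \emph{stably log ruled} if, for some $m\ge0$, the product $U\times\AA^m$ has an open subset of the form $Y\times\AA^{m+1}$. More generally, a \emph{stable log uniruling} of $U$ is a dominant morphism
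\begin{equation}\label{eq:uniruling}
Y\times\AA^{m+1}\longrightarrow U\times\AA^m,
\end{equation}
where $Y$ is a variety of dimension $n-1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $U\subset\AA^{n+2}_\CC$ be a very general intersection of a quadric and a cubic. Then every stable log uniruling of $U$ has even degree. In particular, $U$ is not stably log ruled.
\end{theorem}

It suffices that the coefficients of the two equations are algebraically independent over $\QQ$. For $n\ge4$, the variety $U$ is covered by affine lines, so log unirulings do exist.

The motivation comes from the rationality problem for projective complete intersections. Schreieder \cite{Sch} proved stable irrationality of very general hypersurfaces under a logarithmic bound on the degree, and Ottem \cite{Ott} treated quartic sixfolds. The restriction on the dimension was then removed by Hotchkiss \cite{Hot} in degree at least 5, and by B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ} in degree 4. Liang--Xu \cite{LX} extended this to complete intersections having an equation of degree at least 4. These theorems leave out intersections of quadrics and cubics. For type $(2,3)$, stable irrationality was proved for threefolds by Hassett--Tschinkel \cite{HT} and for fourfolds by Nicaise--Ottem \cite{NO}; see also Skauli \cite{Ska}. For cubic threefolds it is due to Engel--de Gaay Fortman--Schreieder \cite{EFS}.

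We do not prove that projective cubics or projective intersections of type $(2,3)$ are stably irrational in large dimension. Theorem~\ref{thm:main} is a weaker, logarithmic statement, but it holds with no bound on the dimension.

The two problems are related as follows. The methods of Lange--Schreieder \cite{LS}, Lange--Zhang \cite{LZ} and \cite{LX} aim to show that the generic point of an affine variety $U$ is nonzero in $\CH_0(U_{\CC(U)})/2$. When this holds, the projective closure has no decomposition of the diagonal, and all maps \eqref{eq:uniruling} have even degree. We obtain the second conclusion by specializing to a variety whose generic point is zero in this group. That variety is simply $\AA^n\setminus\{f=0\}$, where
\begin{equation}\label{eq:cubic}
f=y_1^2+y_1y_2^2+y_2y_3^2+\cdots+y_{n-1}y_n^2.
\end{equation}
It is cut out in $\AA^{n+2}$ by the cubic $f(y)=s$ and the quadric $st=1$. Since $f$ is a unit, it is constant along every affine line. It is therefore enough to find an obstruction on the generic fiber of $f$.

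The polynomial $f$ is weighted homogeneous, so its generic fiber is a twist of $\{f=1\}$ by a cyclic group of order $2^n$. The involution in this group fixes the divisor $y_n=0$, which is the same hypersurface with one variable fewer. In Section~\ref{sec:criterion}, we show that nonvanishing of the diagonal passes from such a fixed divisor to the whole variety. In Section~\ref{sec:chain}, we iterate this, starting from the elliptic curve $y_1^2+y_1y_2^2=1$. The specialization is carried out in Section~\ref{sec:specialization}.

The argument works for every prime, and gives the following more general result.

\begin{theorem}\label{thm:general}
Let $p$ be a prime and let $U\subset\AA^{n+r}_\CC$ be a very general complete intersection of dimension $n\ge2$ and degrees $d_1\ge\cdots\ge d_r$. Assume that either
\begin{enumerate}[(i)]
\item\label{one} $d_1\ge p+2$, or
\item\label{two} $r\ge2$, $d_1\ge p+1$ and $d_2\ge2$.
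\end{enumerate}
Then $p$ divides the degree of every stable log uniruling of $U$.
\end{theorem}

For $p=2$ and all $d_i\ge2$, only cubic hypersurfaces and intersections of quadrics are left out. Earlier examples of affine varieties which are covered by affine lines but are not log ruled were given by Dubouloz--Kishimoto \cite{DK}.

In Section~\ref{sec:further}, we deduce Zariski cancellation for the varieties in Theorem~\ref{thm:general} (Corollary~\ref{cor:cancellation}) and treat the complement of a quadric in a cubic hypersurface (Proposition~\ref{prop:complement}). We also answer a question in \cite{Ott} on the unirationality of quartic sixfolds singular along a $3$-plane (Proposition~\ref{prop:unirational}).

Varieties are integral and quasi-projective, and are defined over $\CC$ unless we say otherwise.

\section{Preliminaries}\label{sec:prelim}

We fix a prime $p$ and write $\Ch_i=\CH_i\otimes\ZZ/p$. Our reference for Chow groups is \cite{Ful}. We will use the localization sequence \cite[Proposition~1.8]{Ful}, intersection with Cartier divisors \cite[\S2.6]{Ful}, and homotopy invariance for vector bundles \cite[Theorem~3.3]{Ful}.

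Let $F$ be a field. We call an extension $L/F$ \emph{admissible} if $L$ is finite of degree prime to $p$ over a purely transcendental extension $F(u_1,\ldots,u_m)$, where $m\ge0$. For an $F$-scheme $W$ of finite type and an admissible extension $L/F$, the map
\begin{equation}\label{eq:injective}
\Ch_0(W)\longrightarrow\Ch_0(W_L)
\end{equation}
is injective. Indeed, a purely transcendental extension does not change $\CH_0$, and for a finite extension, pullback followed by pushforward is multiplication by the degree.

Let $V$ be a variety of dimension $d$ with a faithful action of a finite group $G$. We let $G$ act diagonally on $V\times V$ and define
$$
C(V,G)=\varinjlim_{V'}\Ch_d\bigl((V'\times V')/G\bigr).
$$
Here $V'$ runs over the nonempty invariant open subsets on which $G$ acts freely, and the transition maps are restrictions. The diagonal $V'/G\subset(V'\times V')/G$ defines a class
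$$
\delta(V,G)\in C(V,G).
$$
Nonvanishing of this class is an equivariant version, modulo $p$, of having maximal essential $\CH_0$-dimension in the sense of Voisin \cite{Voi}.

\begin{lemma}\label{lem:curve}
If $V$ is a curve of positive geometric genus, then $\delta(V,G)\ne0$.
\end{lemma}

\begin{proof}
The map $V'\times V'\to(V'\times V')/G$ is \'etale, and the preimage of $V'/G$ is the diagonal. Suppose that $\delta(V,G)=0$, and let $\overline V$ be the smooth projective model of $V$. By flat pullback and localization, the diagonal in $\Ch_1(\overline V\times\overline V)$ is a combination of fibers of the two projections. These fibers act as zero on $H^1(\overline V,\ZZ/p)\neq0$, whereas the diagonal acts as the identity. This is a contradiction.
\end{proof}

\section{Passing to a fixed divisor}\label{sec:criterion}

The next proposition is the inductive step. The homomorphism in it is obtained by intersecting with one component of a principal divisor, as in the work of Pavic--Schreieder \cite{PS}, and it plays the role of localization in Smith theory. Fixed divisors were used as obstructions in equivariant birational geometry by Bogomolov--Prokhorov \cite{BP}, for stable linearization of surfaces, and by Kresch--Tschinkel \cite{KT}.

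\begin{proposition}\label{prop:criterion}
Let $G$ be a finite group acting on a smooth variety $V$ of dimension $d\ge2$. Let $H\subset G$ be a normal subgroup of order $p$, and put $\overline G=G/H$. Suppose that
\begin{enumerate}[(a)]
\item\label{fixed} the fixed locus $B=V^H$ is a prime divisor, and there is a $G$-invariant regular function $v$ on $V$ with $\dv(v)=pB$;
\item\label{linear} $\overline G$ acts freely on $V/H$, and $V/H$ is equivariantly isomorphic to an open subset of a linear representation of $\overline G$.
\end{enumerate}
Then there is a homomorphism $C(V,G)\to C(B,\overline G)$ sending $\delta(V,G)$ to $\delta(B,\overline G)$.
\end{proposition}

\begin{proof}
The divisor $B$ is smooth and $G$-invariant. By \ref{linear}, every stabilizer is contained in $H$. Hence $G$ acts freely on $V\setminus B$, and $\overline G$ acts freely on $B$.

Let $T$ be the blow-up of $V\times V$ along $B\times B$, with exceptional divisor $\widetilde E$. Let $\widetilde Z_1$ and $\widetilde Z_2$ be the strict transforms of $B\times V$ and $V\times B$. They are disjoint, and they map isomorphically to $B\times V$ and $V\times B$. The group $H$ acts on the two normal directions of $B\times B$ through the same character. It therefore fixes $\widetilde E$ pointwise, and it acts freely on the complement. Thus $T/H$ is smooth. Since $\overline G$ acts freely on $T/H$, the quotient
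$$
M=T/G
$$
is smooth as well. The map $T\to M$ has ramification index $p$ along $\widetilde E$ and is \'etale elsewhere.

Let $E,Z_1,Z_2\subset M$ be the images of $\widetilde E,\widetilde Z_1,\widetilde Z_2$, and let $q_1,q_2\colon M\to V/G$ be the two projections. As sets, $q_i^{-1}(B/\overline G)=E\cup Z_i$. The pullback of $v$ from the first factor has divisor $p\widetilde E+p\widetilde Z_1$ on $T$. On $M$, this gives
\begin{equation}\label{eq:divisor}
\dv(q_1^*v)=E+pZ_1.
\end{equation}

Let $\pi\colon E\to(B\times B)/\overline G$ be the natural proper morphism, and define $\rho$ as the composition
$$
\Ch_d(M)\xrightarrow{\ E\cdot\ }\Ch_{d-1}(E)\xrightarrow{\ \pi_*\ }\Ch_{d-1}\bigl((B\times B)/\overline G\bigr)\longrightarrow C(B,\overline G).
$$
We claim that $\rho$ factors through $C(V,G)$. For an invariant open subset $V'\subset V\setminus B$, we have
$$
(V'\times V')/G=q_1^{-1}(V'/G)\cap q_2^{-1}(V'/G)\subset M.
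$$
By localization, $\Ch_d(M)\to C(V,G)$ is surjective, and its kernel is generated by the $d$-dimensional subvarieties $Y\subset M$ such that $q_i(Y)$ is not dense for some $i$. We must show that $\rho[Y]=0$ for such $Y$. If the closure of $q_i(Y)$ contains the prime divisor $B/\overline G$, then it equals that divisor, and $Y\subset E\cup Z_i$. So there are three cases.

\smallskip\noindent\textit{Case 1: the closure of $q_i(Y)$ does not contain $B/\overline G$.}
The class $\pi_*(E\cdot[Y])$ is supported on $\pi(E\cap Y)$. The $i$-th projection maps this set into a proper closed subset of $B/\overline G$. Hence the class vanishes in $C(B,\overline G)$.

\smallskip\noindent\textit{Case 2: $Y\subset E$.}
By \eqref{eq:divisor}, we have $\cO_M(E)\simeq\cO_M(-Z_1)^{\otimes p}$. Therefore
$$
E\cdot[Y]=c_1(\cO_M(E))\cap[Y]=0\quad\text{in }\Ch_{d-1}(E).
$$

\smallskip\noindent\textit{Case 3: $Y\subset Z_i$.}
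By symmetry, we may take $i=2$. Since $H$ acts trivially on $B$, we have
$$
Z_2\simeq(V\times B)/G=\bigl((V/H)\times B\bigr)/\overline G.
$$
By \ref{linear}, this is an open subset of a vector bundle of rank $d$ over $B/\overline G$, with projection $q_2$. Homotopy invariance and localization show that $\Ch_d(Z_2)$ is generated by fibers over closed points. As $\dim B=d-1\ge1$, these fibers fall under Case 1. This proves the claim.

\smallskip
It remains to compute the image of the diagonal. Let $D\subset M$ be the image of its strict transform in $T$. Then $q_1$ identifies $D$ with $V/G$. In each fiber $\PP^1$ of $\widetilde E$ over the diagonal of $B$, the strict transform of the diagonal passes through $(1:1)$, while $\widetilde Z_1$ passes through $(0:1)$. Hence $D$ is disjoint from $Z_1$. By \eqref{eq:divisor}, the cycle $E\cdot[D]$ is the divisor of $v$ on $V/G$. This is $B/\overline G$ with multiplicity one, because $V\to V/G$ has ramification index $p$ along $B$. Finally, $\pi$ maps this divisor isomorphically onto the diagonal of $(B\times B)/\overline G$. Thus $\rho[D]=\delta(B,\overline G)$.
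\end{proof}

\begin{remark}
The quotient by the diagonal action is essential. On $T$ itself, the exceptional divisor has degree $-1$ on its fibers, and Case 2 would fail. The proposition gives no information on the class $\delta(V,\{1\})$.
\end{remark}

\section{A chain of hypersurfaces}\label{sec:chain}

We now apply Proposition~\ref{prop:criterion} to the polynomials
\begin{equation}\label{eq:chain}
f_n=y_1^p+y_1y_2^p+y_2y_3^p+\cdots+y_{n-1}y_n^p.
\end{equation}
For $n\ge2$, these have degree $p+1$, and for $p=2$ we recover \eqref{eq:cubic}. Define
$$
w_1=p^{n-1},\qquad w_{j+1}=(p^n-w_j)/p\quad(1\le j<n).
$$
By induction, $w_j$ is a positive integer of $p$-adic valuation $n-j$. Let $\Gm$ act on $\AA^n$ with weights $w_1,\ldots,w_n$. Then
\begin{equation}\label{eq:homogeneous}
f_n(\lambda\cdot y)=\lambda^{p^n}f_n(y).
\end{equation}
In particular, the subgroup $G_n=\mu_{p^n}$ acts on
$$
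V_n=\{f_n=1\}\subset\AA^n.
$$
This hypersurface is smooth by the Euler relation. For $n\ge2$ it is irreducible, because $y_{n-1}$ and $1-f_{n-1}$ are coprime and their ratio is not a $p$-th power. Since $w_n$ is prime to $p$, the action is free where $y_n\ne0$.

\begin{lemma}\label{lem:chain}
For every $n\ge2$, we have $\delta(V_n,G_n)\ne0$.
\end{lemma}

\begin{proof}
The curve $V_2$ has the equation $y_2^p=(1-y_1^p)/y_1$. Its smooth projective model is a cyclic cover of $\PP^1$ of degree $p$, branched at $0$, at $\infty$, and at the $p$-th roots of unity. Its genus is $p(p-1)/2>0$, so Lemma~\ref{lem:curve} applies.

Let $n\ge3$. We check the conditions of Proposition~\ref{prop:criterion} for
$$
V=V_n\cap\{y_{n-1}\ne0\},\qquad G=G_n,\qquad H=\mu_p.
$$
The group $H$ fixes $y_1,\ldots,y_{n-1}$ and acts faithfully on $y_n$. Hence
$$
B=V\cap\{y_n=0\}=V_{n-1}\cap\{y_{n-1}\ne0\}
$$
is a prime divisor, and $\dv(y_n)=B$. The function $v=y_{n-1}y_n^p$ is $G$-invariant and has divisor $pB$. This gives \ref{fixed}.

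On $V$, we have $y_n^p=(1-f_{n-1})/y_{n-1}$. Forgetting $y_n$ therefore identifies $V/H$ with the open subset $\{y_{n-1}\ne0\}$ of $\AA^{n-1}$. The group $\overline G$ acts linearly on $\AA^{n-1}$. It acts on $y_{n-1}$ through a faithful character, since $w_{n-1}$ has $p$-adic valuation 1. This gives \ref{linear}.

The weights $w_1,\ldots,w_{n-1}$ are $p$ times the weights attached to $f_{n-1}$. Hence $\zeta\mapsto\zeta^p$ identifies the action of $\overline G$ on $B$ with that of $G_{n-1}$. We obtain a homomorphism
$$
C(V_n,G_n)\longrightarrow C(V_{n-1},G_{n-1})
$$
which preserves the diagonal classes, and the lemma follows by induction.
\end{proof}

We can now remove the group from the statement.

\begin{proposition}\label{prop:fiber}
Let $n\ge2$, let $F=\CC(z_1,\ldots,z_n)$, and let
$$
W=\{f_n(y)=f_n(z)\}\subset\AA^n_F.
$$
Then the class of the $F$-point $y=z$ is nonzero in $\Ch_0(W)$.
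\end{proposition}

\begin{proof}
Write $G=G_n$ and $V'=V_n\cap\{y_n\ne0\}$. Let $F_0=\CC(V'/G)$, and let $W_0$ be the generic fiber of the second projection $(V_n\times V')/G\to V'/G$. The diagonal gives an $F_0$-point of $W_0$. We have
$$
\Ch_0(W_0)=\varinjlim_{V''\subset V'}\Ch_{n-1}\bigl((V_n\times V'')/G\bigr),
$$
where $V''$ runs over the nonempty invariant open subsets. Restriction to $(V''\times V'')/G$ maps the class of the diagonal point to $\delta(V_n,G_n)$. By Lemma~\ref{lem:chain}, this point is nonzero in $\Ch_0(W_0)$.

Let $\zeta\in G$ act on $\Gm$ by $\lambda\mapsto\zeta^{-1}\lambda$. By \eqref{eq:homogeneous}, the $\Gm$-action induces isomorphisms
\begin{align*}
(V'\times\Gm)/G&\simeq\{z\in\AA^n: f_n(z)\ne0,\ z_n\ne0\},\\
(V_n\times V'\times\Gm)/G&\simeq\{(y,z)\in\AA^{2n}: f_n(y)=f_n(z)\ne0,\ z_n\ne0\}.
\end{align*}
Since $G$ acts freely on $V'$, the first variety is a $\Gm$-torsor over $V'/G$, and the second is the base change of $(V_n\times V')/G$ to this torsor. By Hilbert's Theorem 90, the field $F$ is purely transcendental over $F_0$. Moreover, $W=(W_0)_F$, and the diagonal point becomes $y=z$. The result now follows from \eqref{eq:injective}.
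\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:specialization}

Let $U$ be an affine variety over an algebraically closed field $k$ of characteristic zero. For every extension $L$ of $k(U)$, the generic point defines an $L$-point $\eta$ of $U_L$. An \emph{admissible line} on $U$ consists of an admissible extension $L/k(U)$ and a nonconstant $L$-morphism
$$
\varphi\colon\AA^1_L\longrightarrow U_L\qquad\text{with }\varphi(0)=\eta.
$$
The polynomials defining $\varphi$ may have any degree.

\begin{lemma}\label{lem:lines}
Let $\psi\colon Y\times\AA^l\to U\times\AA^m$ be a dominant, generically finite morphism of degree prime to $p$. If $U$ has no admissible line, then the first component $\psi_U\colon Y\times\AA^l\to U$ factors through $Y$. In particular, every stable log uniruling of $U$ has degree divisible by $p$.
\end{lemma}

\begin{proof}
The function field $L$ of $Y\times\AA^l$ is an admissible extension of $k(U)$. Let $(y,a)$ be the generic point, and let $e_1,\ldots,e_l$ be the standard basis of $\AA^l$. Each morphism
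$$
s\longmapsto\psi_U(y,a+se_j)
$$
sends $0$ to $\eta$, and must therefore be constant. So the coordinates of $\psi_U$ do not depend on $a$. For a stable log uniruling this is impossible, since $\dim Y<\dim U$.
\end{proof}

\begin{lemma}\label{lem:special}
For $n\ge2$, the variety $U_0=\AA^n_\CC\setminus\{f_n=0\}$ has no admissible line.
\end{lemma}

\begin{proof}
Suppose that $\varphi\colon\AA^1_L\to(U_0)_L$ is one, and use the notation of Proposition~\ref{prop:fiber}, with $F=\CC(U_0)$ and $\eta=z$. The polynomial $f_n\circ\varphi$ is a unit, so it is the constant $f_n(z)$. Thus $\varphi$ maps into $W_L$. A nonconstant morphism from $\AA^1_L$ to an affine $L$-scheme is finite. Since $[0]=0$ in $\CH_0(\AA^1_L)$, we get
$$
[z]=\varphi_*[0]=0\quad\text{in }\CH_0(W_L).
$$
This contradicts Proposition~\ref{prop:fiber} and the injectivity of \eqref{eq:injective}.
\end{proof}

The next lemma shows that admissible lines specialize. It is an affine counterpart of Matsusaka's theorem on specializations of ruled varieties, and its proof is a familiar rescaling argument.

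\begin{lemma}\label{lem:specialization}
Let $\cU$ be an affine scheme of finite type over $R=\CC[\tau]_{(\tau)}$. Assume that its special fiber $U_0$ and its geometric generic fiber are integral, and that $\cU$ is smooth over $R$ along $U_0$. If the geometric generic fiber has an admissible line, then so does $U_0$.
\end{lemma}

\begin{proof}
An admissible line involves only finitely many constants. It is therefore defined over a finite extension $K$ of $\CC(\tau)$. That is, there are an extension $L$ of $K(\cU_K)(u_1,\ldots,u_m)$ of finite degree prime to $p$, and a nonconstant morphism $\varphi\colon\AA^1_L\to\cU_L$ with $\varphi(0)=\eta$.

Let $R'\subset K$ be a discrete valuation ring dominating $R$. Its residue field is $\CC$. By smoothness, the local ring $\cO$ of $\cU_{R'}\times\AA^m$ at the generic point of the special fiber is a discrete valuation ring. Its fraction field is $K(\cU_K)(u_1,\ldots,u_m)$, and its residue field is $\CC(U_0)(u_1,\ldots,u_m)$. The degree of $L$ over this fraction field is $\sum e_if_i$, where $e_i$ and $f_i$ are the ramification indices and residue degrees of the extensions of the valuation to $L$. Hence some extension $\nu$ has residue degree prime to $p$. Its residue field $\kappa$ is admissible over $\CC(U_0)$.

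Choose a closed embedding $\cU\subset\AA^N_R$, and write the coordinates of $\varphi$ as
$$
\varphi_j(s)=x_j+\sum_{i\ge1}a_{ij}s^i.
$$
The $x_j\in\cO$ are the coordinate functions, and the $a_{ij}\in L$ are not all zero. After adjoining a root of a uniformizer, which does not change $\kappa$, we can find an element $\lambda$ with
$$
\nu(\lambda)=-\min_{i,j}\frac{\nu(a_{ij})}{i}.
$$
All coefficients of $\varphi(\lambda s)$ are then integral, and at least one coefficient of a positive power of $s$ is a unit. The equations of $\cU$ vanish on $\varphi(\lambda s)$. Its reduction is therefore a nonconstant morphism $\AA^1_\kappa\to(U_0)_\kappa$ which sends $0$ to the generic point.
\end{proof}

\begin{proposition}\label{prop:nolines}
A variety $U$ as in Theorem~\ref{thm:general} has no admissible line.
\end{proposition}

\begin{proof}
Let $U=\{g_1=\cdots=g_r=0\}$, where the coefficients of the $g_i$ are algebraically independent over $\QQ$. By Bertini's theorem, $U$ is smooth and integral.

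We choose polynomials $h_i$ over $\QQ$ with $\deg h_i\le d_i$. In case \ref{one}, denote the first $n+1$ coordinates by $y_1,\ldots,y_n,t$, and put
$$
h_1=tf_n(y)-1.
$$
In case \ref{two}, denote the first $n+2$ coordinates by $y_1,\ldots,y_n,s,t$, and put
$$
h_1=f_n(y)-s,\qquad h_2=st-1.
$$
In both cases, the remaining $h_i$ are the remaining coordinates. The scheme defined by the $h_i$ is smooth of codimension $r$, and is isomorphic to $U_0=\AA^n\setminus\{f_n=0\}$.

Let $\cU\subset\AA^{n+r}_R$ be defined by the polynomials $h_i+\tau g_i$. By the Jacobian criterion, $\cU$ is smooth over $R$ along its special fiber $U_0$. The coefficients of the $h_i+\tau g_i$ are again algebraically independent over $\QQ$. Hence there is an isomorphism of fields $\CC\simeq\overline{\CC(\tau)}$ which takes each $g_i$ to $h_i+\tau g_i$. It identifies $U$ with the geometric generic fiber of $\cU$. By Lemma~\ref{lem:specialization}, an admissible line on $U$ would give one on $U_0$, contradicting Lemma~\ref{lem:special}.
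\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Theorem~\ref{thm:general} follows from Proposition~\ref{prop:nolines} and Lemma~\ref{lem:lines}. Taking $p=2$ and $(d_1,d_2)=(3,2)$ gives the first assertion of Theorem~\ref{thm:main}. The second follows because an open immersion $Y\times\AA^{m+1}\subset U\times\AA^m$ is a stable log uniruling of degree one.
\end{proof}

\begin{remark}
The restriction to affine lines is needed in Lemma~\ref{lem:special}. On a rational curve with two or more points at infinity, the unit $f_n$ need not be constant, and the variety $U_0$ is in fact rational. This is why the degeneration above does not prove stable irrationality of the projective closure.
\end{remark}

\section{Further results}\label{sec:further}

The cancellation theorem of Iitaka--Fujita \cite{IF} applies to varieties of nonnegative logarithmic Kodaira dimension. If $d_1+\cdots+d_r<n+r$, our varieties are covered by affine lines, so their logarithmic Kodaira dimension is $-\infty$. Cancellation nevertheless holds.

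\begin{corollary}\label{cor:cancellation}
Let $U$ be as in Theorem~\ref{thm:general}, and let $Y$ be a variety. Every isomorphism $Y\times\AA^m\simeq U\times\AA^m$ lies over an isomorphism $Y\simeq U$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:nolines} and Lemma~\ref{lem:lines}, the isomorphism lies over a morphism $a\colon Y\to U$. For each closed point $y\in Y$, it restricts to a closed immersion
$$
\{y\}\times\AA^m\longrightarrow\{a(y)\}\times\AA^m,
$$
which is surjective for dimension reasons. It follows that $a$ is bijective. Since $U$ is smooth, $a$ is an isomorphism by Zariski's main theorem.
\end{proof}

Our degeneration does not apply to the complement of a hyperplane in a cubic hypersurface. It does apply if we remove a quadric instead. This is the case $(p,d,e)=(2,3,2)$ of the following.

\begin{proposition}\label{prop:complement}
Let $n\ge2$, and let $X,D\subset\PP^{n+1}_\CC$ be a very general pair of hypersurfaces of degrees $d\ge p+1$ and $e\ge2$. Then $p$ divides the degree of every stable log uniruling of $X\setminus D$.
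\end{proposition}

\begin{proof}
Let $g$ and $g'$ be equations of $X$ and $D$, with all coefficients algebraically independent over $\QQ$. Put
$$
h=x_0^d\bigl(f_n(x_1/x_0,\ldots,x_n/x_0)-x_{n+1}/x_0\bigr),\qquad h'=x_0x_{n+1}^{e-1}.
$$
The scheme
$$
\cU=\{h+\tau g=0\}\setminus\{h'+\tau g'=0\}\subset\PP^{n+1}_R
$$
is affine. Its special fiber is $\{f_n(y)=s,\ s\ne0\}\simeq U_0$, and $\cU$ is smooth over $R$ along this fiber. As in the proof of Proposition~\ref{prop:nolines}, a field isomorphism identifies the geometric generic fiber with $X\setminus D$. We conclude by Lemmas~\ref{lem:lines}, \ref{lem:special} and~\ref{lem:specialization}.
\end{proof}

Finally, Ottem \cite{Ott} shows that a very general quartic sixfold with multiplicity 2 along a $3$-plane has no decomposition of the diagonal, and leaves open whether such a quartic is unirational. The classical argument of Enriques with a rational multisection shows that it is. This does not use the rest of the paper.

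\begin{proposition}\label{prop:unirational}
A general quartic $X\subset\PP^7_\CC$ with multiplicity $2$ along a $3$-plane $\Lambda$ has a unirational parametrization of degree $2$.
\end{proposition}

\begin{proof}
Projection from $\Lambda$ makes the blow-up $\widetilde X$ of $X$ along $\Lambda$ a quadric fibration over $\PP^3$, with smooth generic fiber. The exceptional divisor is a general divisor of bidegree $(2,2)$ in $\Lambda\times\PP^3$. Let $S$ be its intersection with $\ell\times\PP^3$, where $\ell\subset\Lambda$ is a general line. Then $S\to\ell$ is a quadric surface fibration, so $S$ is rational by Tsen's theorem. The other projection $S\to\PP^3$ has degree 2. After base change to $\CC(S)$, the generic fiber of $\widetilde X\to\PP^3$ has a point, and hence is rational. Its function field is purely transcendental over $\CC$ and has degree 2 over $\CC(X)$.
\end{proof}

\end{document}
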